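\documentclass[journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}
\newtheorem{regime}{Regime}
\renewcommand{\theconstruction}{\Alph{construction}}
\renewcommand{\theregime}{\Roman{regime}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\eqdef}{\triangleq}
\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\cpct}{cap}

\begin{document}
\title{A Short Proof of the Capacity Bounds for Reconstruction from
Uniform Tandem-Duplication Errors}
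\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yehezkeally and Schwartz showed that, under tandem duplications of a
fixed length, reconstruction codes have higher capacity than codes that
correct arbitrarily many duplications, and can reach full rate. We give
a short, self-contained proof in both of their asymptotic regimes. For
a fixed number of duplications, we represent a word by a polynomial and
recover it from two reads by taking a greatest common divisor. For a
linear number of duplications, it is enough to take all words whose
derivative has a given weight. One entropy inequality shows that these
codes match or exceed the original bound. We also show that a weight
parameter in the second regime cannot be chosen as freely as the
original paper allows.
\end{abstract}

\section{Introduction}

\IEEEPARstart{D}{ata} can be written into the genome of a living
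organism \cite{Shi17}, where it is then copied from one generation to
the next. The copies mutate. One type of mutation is the tandem
duplication, in which a segment is repeated next to itself. We consider
the uniform model, where every repeated segment has the same length $k$.

Codes for this model go back to Levenshtein \cite{Lev65}, whose results
cover the binary case with $k=1$. Jain \emph{et al.} \cite{Jai17}
treated general $k$ by means of a discrete derivative, and proved that
the irreducible words form an optimal code against an unlimited number
of duplications. For a fixed number $t$ of duplications, the optimal
redundancy at length $n$ is $t\log_q n+O(1)$. It was attained in
\cite{KovTan18} using the Sidon sets of \cite{BosCho62}, and in
\cite{Len18} using the power sums of \cite{DolAna10}. A related line of
work uses elementary symmetric functions as checks, for constant-weight
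codes \cite{GraSlo80} and for repetitions and insertions of zeros
\cite{Tal10,Tal23}.

A population of organisms supplies many different mutated copies of one
message, which is the setting of the reconstruction problem
\cite{Lev01}. Yehezkeally and Schwartz \cite{YehSch20} studied this
problem for uniform tandem duplication. Later papers added list
decoding \cite{YehSch21} and, for $k=1$, sticky deletions \cite{Pha25}.
The main result of \cite{YehSch20} is a lower bound on the capacity of
reconstruction codes which exceeds the capacity of the irreducible
words. It applies when $t$ is fixed and, under a condition on the
parameters, when $t$ is linear in $n$ and the number of reads is
exponential. The same paper shows that full rate is attainable, with
redundancy $(t-1)\log_q n+O(1)$ for fixed $t$.

The proof in \cite{YehSch20} translates reconstruction into a distance
condition on a simplex and invokes asymptotic results on codes there.
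It finds the typical weight of an irreducible word from Perron
eigenvectors and a Markov chain, and then optimizes over the length of
that word. The redundancy bound is obtained by combining the distance
condition with the codes of \cite{KovTan18,Len18}. We know of no other
proof for linear $t$.

In this paper we prove these results directly (Theorem~\ref{th:main}),
with one short argument for each regime. We need no distance condition,
no results on simplex codes or Sidon sets, no Markov chain, and no
optimization. The polynomial checks that we use are those of
\cite{GraSlo80,Tal10,Tal23}. Our decoder takes a greatest common
divisor, which is the polynomial form of the coordinatewise minimum of
reads in \cite{YehSch21}. Our contribution is to combine the two so that
correctness is a degree count, to observe that the second regime needs
only a weight constraint, and to compare the resulting rate with the
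bound of \cite{YehSch20}. We also correct the range of one parameter in
that bound.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:codes}
gives the two constructions. Section~\ref{sec:capacity} derives the
capacity bounds and relates them to earlier statements.
Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

We fix integers $q\geq2$ and $k\geq1$, and write $\N=\{0,1,2,\ldots\}$.
Stored words are over $\Z_q$ and have length at least $k$. A
\emph{tandem duplication} replaces a word $uvw$, where $|v|=k$, by
$uvvw$. The words obtained from $x$ by exactly $t$ duplications are its
\emph{$t$-descendants}, and they form the set $D_k^t(x)$. A word is
\emph{irreducible} if it is not the result of a duplication, and
$\irr_k$ is the set of irreducible words.

Following \cite{Jai17}, we describe $x\in\Z_q^n$ by its first $k$
symbols together with its \emph{derivative} $b\in\Z_q^{n-k}$, given by
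$b_j=x_{j+k}-x_j$. This is a bijection from $\Z_q^n$ to
$\Z_q^k\times\Z_q^{n-k}$. Write
\[
b=0^{s_1}w_10^{s_2}\cdots w_m0^{s_{m+1}},\qquad w_i\in\Z_q\setminus\{0\}.
\]
We call $m=m(x)$ the \emph{weight} of $x$, and $s_i=s_i(x)\geq0$ the
length of its $i$th \emph{run}. For $e\in\N^{m+1}$, let $x\oplus e$ be
the word obtained by replacing each $s_i$ with $s_i+ke_i$, leaving the
first $k$ symbols and the $w_i$ unchanged.

Let $H$ be the binary entropy function, and let $\Ent(X)$ be the entropy
of a random variable $X$ in bits. We also use
\begin{align*}
H_q(\mu)&\eqdef\frac{H(\mu)}{\log_2q}+\mu\log_q(q-1),\\
\cH(1+\rho)&\eqdef(1+\rho)H\Bigl(\frac1{1+\rho}\Bigr)\\
&=(1+\rho)\log_2(1+\rho)-\rho\log_2\rho.
\end{align*}
The function $H_q$ increases from $0$ to $1$ on $[0,1-1/q]$. We rely on
two textbook facts (see, e.g., \cite{CovTho06}):
\begin{enumerate}
\item[(F1)] If $m/n\to\mu$, then
$\binom nm(q-1)^m=q^{(H_q(\mu)+o(1))n}$.
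\item[(F2)] A random positive integer with mean $1+\rho$ has entropy at
most $\cH(1+\rho)$, with equality if it is geometric.
\end{enumerate}

\section{Reconstruction Codes}\label{sec:codes}

\begin{definition}[\cite{YehSch20}]
For positive integers $N,t$, a set $C\subseteq\Z_q^n$ is an
\emph{$(N,t,k)_q$-UTR code} (uniform tandem-duplication reconstruction
code) if $|D_k^t(c)\cap D_k^t(c')|\leq N$ for all distinct $c,c'\in C$.
Its \emph{redundancy} is $n-\log_q|C|$.
\end{definition}

Equivalently, any $N+1$ distinct $t$-descendants of a codeword determine
that codeword.

\subsection{Structure of descendant cones}

The following description is known \cite{Jai17,YehSch20}. We include its
proof to keep the paper self-contained.

\begin{lemma}\label{lem:desc}
Let $m=m(x)$. The map $e\mapsto x\oplus e$ is a bijection from
$\{e\in\N^{m+1}:\sum_ie_i=t\}$ to $D_k^t(x)$. In particular,
$|D_k^t(x)|=\binom{m+t}{m}$.
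\end{lemma}
\begin{IEEEproof}
Let $x=uvw$ and $y=uvvw$, with $|u|=j$ and $|v|=k$. Then $y_l=x_l$ for
$l\leq j+k$, and $y_{l+k}=x_l$ for $l>j$. So $y$ has the same first $k$
symbols as $x$, and its derivative is that of $x$ with $0^k$ inserted
after the first $j$ symbols. Every $j$ from $0$ to $|x|-k$ is allowed.
A duplication therefore adds $k$ to one of the $m+1$ run lengths, and
any run may be chosen. Now apply this $t$ times.
\end{IEEEproof}

\subsection{Codes for two reads}

\begin{construction}\label{con:poly}
Take $t\geq1$ and a prime $p$. To each word $x$ with $m(x)\leq p-2$
attach the polynomial
\[
P_x(z)\eqdef\prod_{i=1}^{m(x)+1}(1-iz)^{\lfloor s_i(x)/k\rfloor}
\in\F_p[z].
\]
For $\sigma\in\F_p[z]$ with $\deg\sigma<t$ and $\sigma(0)=1$, let
\[
C_\sigma\eqdef\{x\in\Z_q^n: m(x)\leq p-2,\ P_x\equiv\sigma\bmod z^t\}.
\]
\end{construction}

The factors $1-iz$ have degree one and are pairwise coprime, because
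$1\leq i\leq p-1$. Duplications multiply by these factors:
\[
P_{x\oplus e}=P_xA_e,\qquad\text{where }A_e\eqdef\prod_i(1-iz)^{e_i}.
\]
We normalize greatest common divisors to have constant term $1$.

\begin{theorem}\label{th:poly}
$C_\sigma$ is a $(1,t,k)_q$-UTR code.
\end{theorem}
\begin{IEEEproof}
Let $y=c\oplus e$ and $y'=c\oplus e'$ be distinct $t$-descendants of
$c\in C_\sigma$. We recover $c$ from $y$, $y'$ and $\sigma$. Compute
\[
G\eqdef\gcd(P_y,P_{y'})=P_cE,\qquad\text{where }E\eqdef\gcd(A_e,A_{e'}).
\]
The polynomials $A_e$ and $A_{e'}$ are distinct, have degree $t$, and
have constant term $1$. Hence $\deg E<t$. Moreover
$G\equiv\sigma E\bmod z^t$, and $\sigma$ is invertible modulo $z^t$. So
$E$ is the remainder of $\sigma^{-1}G$ modulo $z^t$, which we can
compute. Factoring $A_e=P_yE/G$ now gives $e$. Shortening the $i$th run
of $y$ by $ke_i$, for each $i$, gives $c$.
\end{IEEEproof}

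\begin{corollary}\label{cor:size}
For all $n\geq k$ and $t\geq1$, there is a $(1,t,k)_q$-UTR code of
length $n$ and size at least $q^n/(2n)^{t-1}$.
\end{corollary}
\begin{IEEEproof}
By Bertrand's postulate there is a prime $p$ with $n<p\leq2n$. Every
$x\in\Z_q^n$ has $m(x)\leq n-k\leq p-2$, so the $p^{t-1}$ codes
$C_\sigma$ partition $\Z_q^n$. Take the largest.
\end{IEEEproof}

\subsection{Codes for many reads}

The next bound is the binomial form of the inequality
$H(\mu)^2\leq4\mu(1-\mu)$, which is used without proof in
\cite{YehSch20}. The inequality \eqref{eq:two} in our proof is a known
exercise \cite{KTH}.

\begin{lemma}\label{lem:binom}
For all $m,t\in\N$ we have $\binom{m+t}{m}\leq2^{2\sqrt{mt}}$.
\end{lemma}
\begin{IEEEproof}
We may assume $mt>0$. Put $\xi=\sqrt{t/m}$. Since
$2^\xi-1=\sum_{j\geq1}(\xi\ln2)^j/j!$, the Cauchy--Schwarz inequality
gives
\[
(2^\xi-1)(2^{1/\xi}-1)\geq
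\Bigl(\sum_{j\geq1}\frac{(\ln2)^j}{j!}\Bigr)^2=1.
\]
This rearranges to
\begin{equation}\label{eq:two}
2^{-\xi}+2^{-1/\xi}\leq1.
\end{equation}
Raise \eqref{eq:two} to the power $m+t$ and keep one term of the
expansion. We get $\binom{m+t}{m}2^{-\xi m-t/\xi}\leq1$, and
$\xi m=t/\xi=\sqrt{mt}$.
\end{IEEEproof}

\begin{construction}\label{con:weight}
For $0\leq m\leq n-k$, let
\[
W_m\eqdef\{x\in\Z_q^n:m(x)=m\},
\]
so that $|W_m|=q^k\binom{n-k}{m}(q-1)^m$.
\end{construction}

\begin{theorem}\label{th:weight}
If $4mt\leq(\log_2N)^2$, then $W_m$ is an $(N,t,k)_q$-UTR code.
\end{theorem}
\begin{IEEEproof}
By Lemmas~\ref{lem:desc} and~\ref{lem:binom}, every $c\in W_m$ has
$|D_k^t(c)|\leq N$.
\end{IEEEproof}

\section{Capacity of Reconstruction Codes}\label{sec:capacity}

\begin{definition}
The \emph{capacity} of a set of words $\cC$ is
\[
\cpct(\cC)\eqdef\limsup_{n\to\infty}\frac1n\log_q|\cC\cap\Z_q^n|.
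\]
Given sequences $N_n$ and $t_n$, the \emph{optimal capacity} is the
supremum of $\cpct(\cC)$ over all $\cC$ such that each $\cC\cap\Z_q^n$
is an $(N_n,t_n,k)_q$-UTR code.
\end{definition}

The two regimes of \cite{YehSch20} are the following.
\begin{regime}\label{reg:fixed}
The number $t_n=t$ is fixed, and $1\leq N_n=o(n)$.
\end{regime}
\begin{regime}\label{reg:linear}
For constants $\alpha,\beta>0$, we have $N_n=2^{\alpha n}$ and
$t_n=\beta n$. Only lengths for which both are integers are used, and
there are assumed to be infinitely many.
\end{regime}

To state the bound of \cite{YehSch20}, define $\lambda>0$ and
$\pi_1\in(0,1]$ by
\begin{equation}\label{eq:lambda}
(q-1)\sum_{j=1}^k\lambda^{-j}=1,\qquad
(q-1)\sum_{j=1}^kj\lambda^{-j}=\frac1{\pi_1}.
\end{equation}
The first sum is decreasing in $\lambda$, and it follows that
$q-1\leq\lambda<q$. For $0<\theta\leq\pi_1$ and $0<\gamma<1$, the bound
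is
\[
R_\theta(\gamma)\eqdef\gamma\cpct(\irr_k)
+\frac{\theta\gamma}{\log_2q}\,
\cH\Bigl(1+\frac{1-\gamma}{k\theta\gamma}\Bigr).
\]

We recall why, as shown in \cite{Jai17},
\begin{equation}\label{eq:irr}
\cpct(\irr_k)=\log_q\lambda.
\end{equation}
By Lemma~\ref{lem:desc}, a word is irreducible exactly when its
derivative avoids $0^k$. Let $\ell_n>0$ count the strings of length $n$
that avoid $0^k$. Splitting at the first nonzero symbol gives
$\ell_n=(q-1)\sum_{j=1}^k\ell_{n-j}$ for $n\geq k$. The sequence
$\lambda^n$ satisfies the same recurrence, so
$\ell_n=\Theta(\lambda^n)$ by induction.

The next lemma compares $R_\theta(\gamma)$ with the rate of
Construction~\ref{con:weight}.

\begin{lemma}\label{lem:entropy}
For $0<\theta\leq\pi_1$ and $0<\gamma<1$, we have
$R_\theta(\gamma)\leq H_q(\pi_1\gamma)$.
\end{lemma}
\begin{IEEEproof}
For fixed $a>0$, the function $\mu\mapsto\mu\cH(1+a/\mu)$ has derivative
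$\log_2(1+a/\mu)>0$. So $R_\theta(\gamma)$ increases with $\theta$, and
we may take $\theta=\pi_1$. Put $\mu=\pi_1\gamma$ and
$\rho=(1-\gamma)/(k\mu)$.

Let $X\in\{1,\ldots,k\}$ satisfy $\Pr(X=j)=(q-1)\lambda^{-j}$. By
\eqref{eq:lambda}, $X$ has mean $1/\pi_1$ and entropy
$\pi_1^{-1}\log_2\lambda-\log_2(q-1)$. Let $Y\geq1$ be an independent
geometric variable with mean $1+\rho$. The positive integer
$S=X+k(Y-1)$ determines both $X$ and $Y$, and its mean is
$1/\pi_1+k\rho=1/\mu$. Hence $\Ent(X)+\Ent(Y)=\Ent(S)$, and (F2) gives
\[
\frac{\log_2\lambda}{\pi_1}-\log_2(q-1)+\cH(1+\rho)
\leq\cH\Bigl(\frac1\mu\Bigr)=\frac{H(\mu)}{\mu}.
\]
Multiply by $\mu/\log_2q$ and use \eqref{eq:irr}.
\end{IEEEproof}

We now reach the main theorem.

\begin{theorem}\label{th:main}
Let $q\geq2$, $k\geq1$ and $0<\theta\leq\pi_1$.
\begin{enumerate}
\item In Regime~\ref{reg:fixed} the optimal capacity is $1$. It is
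attained by codes of redundancy at most $(t-1)\log_q(2n)$.
\item In Regime~\ref{reg:linear} the optimal capacity is at least
$H_q(\mu)$ for every $\mu\in(0,1)$ with $\alpha^2/\beta\geq4\mu$. In
particular, it is $1$ if $\alpha^2/\beta\geq4(1-1/q)$.
\item For every $\gamma\in(0,1)$, the optimal capacity is at least
$R_\theta(\gamma)$ in Regime~\ref{reg:fixed}, and also in
Regime~\ref{reg:linear} if $\alpha^2/\beta\geq4\pi_1\gamma$.
\item $\max_{\gamma\in(0,1)}R_\theta(\gamma)>\cpct(\irr_k)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Part 1 is Corollary~\ref{cor:size}.

For part 2, take $m=\lfloor\mu(n-k)\rfloor$. Then
$4mt_n\leq4\mu\beta n^2\leq(\log_2N_n)^2$, so Theorem~\ref{th:weight}
applies to $W_m$. By (F1), these codes have capacity $H_q(\mu)$.

Part 3 follows from parts 1 and 2 with $\mu=\pi_1\gamma$, since
$R_\theta(\gamma)\leq H_q(\pi_1\gamma)\leq1$ by Lemma~\ref{lem:entropy}.

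For part 4, take $\gamma$ so close to $1$ that
$\rho=(1-\gamma)/(k\theta\gamma)$ is at most $\lambda^{-k}$. Since
$\cH(1+\rho)>\rho\log_2(1/\rho)$,
\[
R_\theta(\gamma)>\gamma\log_q\lambda+\frac{1-\gamma}{k}\log_q\frac1\rho
\geq\log_q\lambda.
\]
The maximum is attained because $R_\theta$ is continuous and tends to
$0$ and $\log_q\lambda$ at the two endpoints.
\end{IEEEproof}

\subsection{Comparison to earlier results}

Nothing below is needed for Theorem~\ref{th:main}.

\subsubsection{The leading constant}
For fixed $t$, \cite{YehSch20} deduces from \cite{KovTan18,Len18} that
there are reconstruction codes of size at least
\[
(1-o(1))\frac{q^n}{n^{t-1}}\Bigl(\frac q{q-1}\Bigr)^{t-1}.
\]
Construction~\ref{con:poly} gives this too, with a smaller prime. Let
$p$ be the least prime above $(1-1/q)n+n^{2/3}$. By the prime number
theorem, $p=(1-1/q+o(1))n$. The weight of a uniformly random word is
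binomial with parameters $n-k$ and $1-1/q$. So, by Chebyshev's
inequality, the $p^{t-1}$ codes $C_\sigma$ together contain
$(1-o(1))q^n$ words, and the largest has the stated size. In contrast, a
code that corrects $t$ duplications from a single read has size
$O(q^n/n^t)$ \cite[Thm.~4]{KovTan18}.

\subsubsection{The distance condition}
Reducing every run length of a word modulo $k$ gives an irreducible
word, its \emph{root}. Duplications preserve the root, so words with
different roots have no common descendants. Now let $x\oplus f$ and
$x\oplus f'$ have the same length and the same root $x$, of weight $m$.
Put $r=\sum_if_i=\sum_if'_i$ and $\delta=\frac12\|f-f'\|_1\leq r$. By
Lemma~\ref{lem:desc}, their common $t$-descendants are the words
$x\oplus g$ with $g\geq\max(f,f')$ coordinatewise and $\sum_ig_i=r+t$.
The entries of $\max(f,f')$ sum to $r+\delta$. Thus
\begin{equation}\label{eq:intersection}
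|D_k^t(x\oplus f)\cap D_k^t(x\oplus f')|=\binom{m+t-\delta}{m},
\end{equation}
read as $0$ when $\delta>t$. This is the count by which \cite{YehSch20}
characterizes reconstruction codes through a minimum distance.

The proof of Theorem~\ref{th:weight} uses only the fact that no codeword
has more than $N$ descendants. Equation \eqref{eq:intersection} shows a
little more. Distinct words have $\delta\geq1$, so a word of $W_m$ is
determined by any set containing more than a fraction $t/(m+t)$ of its
$t$-descendants.

\subsubsection{The parameter $\theta$}
Multiplying the two equations in \eqref{eq:lambda} by $\lambda-1$ gives
$(q-1)\lambda^{-k}=q-\lambda$ and
$(\lambda-1)/\pi_1=\lambda-k(q-\lambda)$. So our $\pi_1$ is the constant
of that name in \cite{YehSch20}, the typical weight per symbol of an
irreducible word. That paper allows any $\theta\in(\frac12,\pi_1)$, and
writes the condition for Regime~\ref{reg:linear} as
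$\alpha^2/\beta>4\theta\gamma$.

With $\theta=\pi_1$, Theorem~\ref{th:main} is that result at the largest
value of the bound. For smaller $\theta$ it gives the same conclusion in
Regime~\ref{reg:fixed}, but in Regime~\ref{reg:linear} its condition has
$\pi_1$ in place of $\theta$. Such a change cannot be avoided in
general. The argument in \cite{YehSch20} evaluates the required distance
at a lower bound on the weight, whereas by \eqref{eq:intersection} the
required distance grows with the weight. The following example shows
that the conclusion can then fail.

\begin{example}
Let $q=4$ and $k=3$. Then $\lambda\approx3.951$, $\pi_1\approx0.776$ and
$\cpct(\irr_3)\approx0.991$. Take $\theta=0.54$, $\alpha=1.3$ and
$\beta=7/9$. Then $\alpha^2/\beta>2.17>4\theta\gamma$ for every
$\gamma\in(0,1)$.

Consider two distinct words of length $n$ with the same root and weight
$m\geq2n/3$. Their derivatives have at most $n/3$ zeros, so
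$\delta\leq r\leq n/9$ and $t_n-\delta\geq2n/3$. By
\eqref{eq:intersection}, for large $n$ they have at least
$\binom{4n/3}{2n/3}>2^{1.3n}$ common $t_n$-descendants. A UTR code
therefore contains at most one word of weight at least $2n/3$ for each
root, and so $O(\lambda^n)$ such words in all. The words of smaller
weight number at most $4^{(H_4(2/3)+o(1))n}$, and
$H_4(2/3)\approx0.987$. Hence the optimal capacity is at most
$\cpct(\irr_3)$, which is less than $\max_\gamma R_\theta(\gamma)$.
\end{example}

Finally, \cite{YehSch20} gives an iteration that locates the maximizing
$\gamma$, in order to tune its construction. Our constructions do not
involve $\gamma$, so we have no need of it.

\section{Conclusion}\label{sec:conclusion}

We have derived the capacity bounds for reconstruction from uniform
tandem duplications from two observations. Two distinct reads have fewer
than $t$ duplications in common, so $t-1$ polynomial coefficients are
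enough to identify the shared ones. When the number of reads is large
enough, restricting the weight already keeps every set of descendants
small.

It would be interesting to determine the optimal capacity in
Regime~\ref{reg:linear} for small $\alpha$. By \eqref{eq:intersection},
typical words then require codes whose distance is linear in $n$.

\end{document}
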